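\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\begin{center}
\LARGE{A Classification of Four-parameter Partition Identities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\normalsize
\section{Introduction}

In \cite{Bou}, Boulet fills the odd rows of the diagram of a partition
$\lambda$ with $a,b,a,b,\dots$ and the even rows with $c,d,c,d,\dots$, and lets
$w(\lambda)$ be the product of the entries. For this weight, which is due to
Stanley, she extends an identity of Andrews \cite{And} to
\begin{equation}\label{boulet}
\sum_{\lambda}w(\lambda)=\prod_{j\ge0}
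\frac{(1+aq^j)(1+abcq^j)}{(1-abq^j)(1-acq^j)(1-q^{j+1})},\qquad q=abcd.
\end{equation}
Her main theorem states a product formula for the partitions whose parts are
congruent to $i$ modulo $k$ and in which each part $r$ occurs fewer than
$\rho(r)$ times, where $\rho(r)$ is even or infinite. Chen, Yee and Zhu
\cite{CYZ} amended its statement. Later work gives bounded versions
\cite{IZ,BU}, weights with longer periods along the rows \cite{FZ} or down the
columns \cite{AK}, and parity conditions on the parts \cite{Li}. These papers
evaluate the sum for particular classes of partitions.

Here we find all the cases in which a product formula exists, for an arbitrary
set of parts, arbitrary bounds on the multiplicities, and weights of any period
$m\times n$. One consequence is that Boulet's main theorem cannot be repaired
when $k\nmid i$, because the generating function is then not a product at all.

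\section{Main Result}

Let $\rho$ be any map from the positive integers to $\{1,2,\dots,\infty\}$. Let
$\Phi_\rho=\sum w(\lambda)$, summed over the partitions in which each $r$ occurs
fewer than $\rho(r)$ times. The set of permitted parts is $A=\{r:\rho(r)>1\}$,
and we assume it is not empty. We regard $\infty$ as a multiple of every
positive integer, and a monomial raised to the power $\infty$ as $0$.

Every power series $F$ with integer coefficients and constant term $1$ can be
written uniquely as $\prod_{\alpha\ne0}(1-x^\alpha)^{-e(\alpha)}$, so a product
formula must restrict the exponents. We use a very weak restriction, and call
$F$ a \emph{product} if $|e(\alpha)|\le e^{o(|\alpha|)}$. By M\"obius inversion
this is equivalent to the same bound on the coefficients of $\log F$. Hence $F$
is a product exactly when it converges and has no zero in the open unit
polydisc.

\begin{theorem}\label{four}
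The series $\Phi_\rho(a,b,c,d)$ is a product if and only if one of the following
holds:
\begin{itemize}
\item $A=\{r>0:r\equiv0\text{ or }s\pmod k\}$, where $0<s<k$ and $k$ is even,
and $\rho$ is even on $A$;
\item $A=\{s\}$ and $\rho(s)$ is even;
\item $A=\{s,2s\}$, where $s$ is even, $\rho(s)=3$ and $\rho(2s)$ is even.
\end{itemize}
\end{theorem}

\begin{cor}\label{class}
Let $A$ be the set of positive integers congruent to $i$ modulo $k$. Then
$\Phi_\rho(a,b,c,d)$ is a product if and only if $k\mid i$ and $\rho$ is even
on $A$.
\end{cor}

For partitions into odd parts, for instance, $\Phi_\rho(a,a,0,0)=1+a/(1-a^2)$
vanishes at $a=(1-\sqrt5)/2$.

The main result allows any periods. Take $mn$ indeterminates $x_{ij}$, with $i$
read modulo $m$ and $j$ modulo $n$. Put $x_{ij}$ in row $i$ and column $j$ of
the diagram, and let $w(\lambda)$ be the product of the entries. With $m=3$ and
$n=2$, the partition $(4,3,3,1)$ is filled as follows.
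\[
\begin{array}{cccc}
x_{11}&x_{12}&x_{11}&x_{12}\\
x_{21}&x_{22}&x_{21}&\\
x_{31}&x_{32}&x_{31}&\\
x_{11}&&&
\end{array}
\]
If $m=1$ the weight is multiplicative over the parts and $\Phi_\rho$ is always a
product, so we take $m\ge2$. Write $r^i$ for $i$ parts equal to $r$. Call $r$
\emph{simple} if $\rho(r)=2$, or if $m=2$ and $\rho(r)$ is even. Put
\[
T=\prod_{r:\ m\mid\rho(r)}\frac{1-w(r^m)^{\rho(r)/m}}{1-w(r^m)}.
\]

\begin{theorem}\label{main}
Let $m\ge2$ and $n\ge1$. Then $\Phi_\rho$ is a product in the following four
cases, and in no others.
\begin{enumerate}
\item[(i)] $A=\{k,2k,3k,\dots\}$, where $n\mid k$, and $m\mid\rho(r)$ for all
$r\in A$. Then
\[
\Phi_\rho=T\prod_{i\ge1,\ m\nmid i}\frac1{1-w(k^i)}.
\]
\item[(ii)] $A=\{r>0:r\equiv0\text{ or }s\pmod k\}$, where $0<s<k$ and
$n\mid k$, every $r\equiv s$ is simple, and $m\mid\rho(r)$ for every
$r\equiv0$. Then
\[
\Phi_\rho=T\prod_{i\ge1}\bigl(1+w(k^{i-1},s)\bigr)
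\prod_{i\ge1,\ m\nmid i}\frac1{1-w(k^i)}.
\]
\item[(iii)] $A=\{s\}$ and $s$ is simple. Then $\Phi_\rho=T(1+w(s))$.
\item[(iv)] $m=2$, $A=\{s,2s\}$, $n\mid s$, $\rho(s)=3$ and $\rho(2s)$ is even.
Then $\Phi_\rho=T(1+w(s)+w(s)^2)(1+w(s,s))$.
\end{enumerate}
\end{theorem}

Identity (\ref{boulet}) is case (ii) with $m=n=k=2$ and $\rho=\infty$. The
theorem also shows that the sum over all partitions is a product only when
$m=1$, $n=1$ or $m=n=2$.

The formulas in (i) and (ii) come from known dissections \cite{Bou,FZ,AK}. What
is new is that the list is complete. The proof rests on the principle that an
Euler product with small exponents must have cyclotomic factors. For polynomials
this principle is familiar from the work of Estermann \cite{Est}; see \cite{BEL}
for several variables.

\section{Proof of these Results}

We first verify the formulas and prove three lemmas about products. We then
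settle the case $m=2$, $n=1$, which gives Theorem~\ref{four}, and finally treat
$m\ge3$. We write $\N=\{0,1,2,\dots\}$, and $[P]$ is $1$ if $P$ holds and $0$
otherwise.

\begin{proof}[Proof of the formulas]
Deleting $m$ parts equal to $r$ divides the weight by $w(r^m)$. So when
$m\mid\rho(r)$, the series $\Phi_\rho/T$ does not depend on which multiple of
$m$ we take for $\rho(r)$. In (iii) and (iv) we may therefore take the even
value of $\rho$ to be $2$, and list the two or six partitions.

In (ii), take $\rho=\infty$ on the multiples of $k$ and $\rho=2$ on the other
parts. As in \cite{FZ}, cut the diagram into vertical strips of width $k$. Since
$n\mid k$, each strip is filled like a diagram of its own. The strips form an
arbitrary multiset of shapes $(k^i)$ and $(k^{i-1},s)$ in which no shape of the
second kind is repeated. Thus
$\Phi_\rho=\prod_{i\ge1}(1+w(k^{i-1},s))/(1-w(k^i))$, and the denominators with
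$m\mid i$ make up $T$. Case (i) is the same, without the second kind of shape.
All four expressions are products in our sense.
\end{proof}

Products are preserved by multiplication and division, by setting variables
equal to $0$, and by substituting nonconstant monomials for variables. They are
also preserved when a series is rewritten as a power series in algebraically
independent monomials, since this only relabels the coefficients of its
logarithm.

Call an integer polynomial with constant term $1$ \emph{cyclotomic} if all its
roots are roots of unity. Such a polynomial is reciprocal up to sign, and the
sign is negative when $1$ is a simple root. By Fatou's lemma on rational power
series and Kronecker's theorem, a rational function of one variable which is a
product is a quotient of cyclotomic polynomials.

\begin{lemma}\label{hurwitz}
Let $G(y,z)$ be a product in two groups of variables. Suppose it extends
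holomorphically to a neighbourhood of $(0,\zeta)$, where $\zeta$ is in the closed
unit polydisc. If $G(0,\zeta)=0$, then $G(y,\zeta)=0$ for all small $y$.
\end{lemma}

\begin{proof}
Apply Hurwitz's theorem to the zero-free functions $G(y,t\zeta)$ as $t\to1^-$.
\end{proof}

\begin{lemma}\label{face}
Let $G\in\Z[[y,z]]$ be a product and let $\phi(z)=G(0,z)$. Suppose that
$G=U\phi+V$, where $U=1+\sum_{l\ge1}U_ly^l$ and $V=\sum_{l\ge1}V_ly^l\ne0$, and
that $U_l,V_l$ are rational functions of $z$ bounded by $C^l/|1-z|$ for
$\frac12\le|z|<1$. Then each power of $y$ in $G/\phi$ has a polynomial
coefficient, and $\phi$ is a quotient of cyclotomic polynomials.
\end{lemma}

\begin{proof}
Write $\log(G/\phi)=\sum L_l(z)y^l$. For $z$ in the annulus and $|y|\le1/(2C)$
we have $|G/\phi|\le M(z)=4(1+1/|\phi|)/|1-z|$. The Borel--Carath\'eodory
inequality gives $|L_l|\le C_l\log M$.

For the least $l$ with $V_l\ne0$, the function $L_l-V_l/\phi$ is rational. Hence
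$1/|\phi|\le\log(2+1/|\phi|)/|p|$ on the annulus for some nonzero polynomial
$p$, and so $1/|\phi|\le\max(1,4/|p|^2)$. It follows that $\log M$ has bounded
mean square on the circles of the annulus. Therefore every $L_l$ has
square-summable coefficients. As $l!L_l\in\Z[[z]]$, every $L_l$ is a polynomial.
This proves the first claim and shows that $\phi$ is rational.
\end{proof}

Fix an integer $h\ge1$, and call $hi-j$ the \emph{excess} of the monomial
$a^iQ^j$. The monomial is \emph{primitive} if $\gcd(i,j)=1$.

\begin{lemma}\label{factor}
Let $G\in\Z[[a,Q]]$ be a product whose monomials have excess bounded above. Then
$G=G^+G^-$, where $G^-$ has no monomial of positive excess, and
$G^+=\prod E_v(v)$ is a finite product of cyclotomic polynomials in distinct
primitive monomials $v$ of positive excess.
\end{lemma}

\begin{proof}
Suppose $G$ has monomials of positive excess. As the excess is bounded, the
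ratio $j/i$ attains a minimum $q/p<h$ among them, with $p,q$ coprime. Put
$y=Q^{1/p}$ and $z=aQ^{q/p}$. Then $G$ is a product in $y$ and $z$, and the
coefficient of $y^l$ is a polynomial of degree $O(l+1)$ whose coefficients grow
at most exponentially with $l$. Apply Lemma~\ref{face} with $U=1$ and
$V=G-\phi$ (the case $V=0$ is immediate). We find that $\phi$ is a cyclotomic
polynomial in $a^pQ^q$ which divides each of these polynomials. Division by
$\phi$ lowers the greatest excess, and we repeat.
\end{proof}

Write $\log G=\sum\ell(i,j)a^iQ^j$. The lemma has three consequences.
\begin{enumerate}
\item[(A)] The part of $\log G$ supported on the powers of $v$ is $\log E_v(v)$.
Call the excess of the leading monomial of $E_v(v)$ its \emph{cost}. The costs
add up to the greatest excess occurring in $G$.
\item[(B)] Substitute $a=\pm t^{-p}$ and $Q=\pm t^q$, where $0<p<hq$. If the
terms of $G$ of lowest order in $t$ cancel, then $G$ vanishes identically on this
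curve. Indeed, $G^-$ and each $E_v(v)$ have a single term of lowest order, unless
$v$ is constant on the curve.
\item[(C)] Since $G^+$ is reciprocal, $G$ equals the leading term of $G^+$ times
\[
\exp\Bigl(\sum_{j<hi}\ell(i,j)a^{-i}Q^{-j}+\sum_{j\ge hi}\ell(i,j)a^iQ^j\Bigr).
\]
\end{enumerate}

Now let $m=2$ and $n=1$. Fill the odd rows with $a$ and the even rows with $c$,
and use the variables $a$ and $Q=ac$. Let $\mathcal O$ be the set of $r\in A$
with $\rho(r)$ odd, say $\rho(r)=2h_r+1$, and put
\begin{equation}\label{tau}
\tau_r=\frac{1-Q^{rh_r}}{1-Q^{r(h_r+1)}}.
\end{equation}
For $r\notin\mathcal O$ put $h_r=\infty$ and $\tau_r=1$. Deleting pairs of equal
parts gives
\begin{equation}\label{psi}
\Psi:=\frac{\Phi_\rho}{\Phi_\rho|_{a=0}}
=\sum_\mu(\tau_{\mu_1}a^{\mu_1})(\tau_{\mu_2}c^{\mu_2})
(\tau_{\mu_3}a^{\mu_3})\cdots,
\end{equation}
where $\mu$ runs over the partitions into distinct elements of $A$. If
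$\Phi_\rho$ is a product, so is $\Psi$. Throughout, we write
\[
s=\min A,\qquad B=A\cup\{0\},\qquad f=f(a)=\sum_{r\in B}a^r.
\]

\begin{prop}\label{parts}
Suppose $\Psi$ is a product. Then each power of $Q$ in $\Psi/f$ has a polynomial
coefficient. If $A$ is finite, (iii) or (iv) holds. If $A$ is infinite, then
$B=\{0,s\}+k\N$ for some $k>s$, and $\rho(s)\ne3$ unless $k=2s$.
\end{prop}

\begin{proof}
Let $\Psi^*$ be $\Psi$ with $a$ and $c$ exchanged, and let
$\tau_\nu=\prod\tau_{\nu_i}$. Separating the largest part of $\mu$ from the rest
$\nu$ gives $\Psi=f\Psi^*+V$, where
\begin{equation}\label{V}
\begin{split}
-V={}&\Psi^*\sum_{r\in A}(1-\tau_r)a^r\\
&+\sum_{\nu\ne\emptyset}\ \sum_{r\in B,\ r\le\nu_1}\tau_r\tau_\nu\,
(aQ)^{\nu_1}a^{-(\nu_1-\nu_2)-(\nu_1-r)}c^{\nu_3}a^{\nu_4}\cdots.
\end{split}
\end{equation}
Let a subscript $j$ denote the coefficient of $Q^j$. Then $V_j$ and $\Psi^*_j$
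are Laurent polynomials in $a$, with exponents in $[-j,j]$ and $[-j,0]$, and with
coefficients of at most exponential growth. Also $V_s=-a^{-s}R$, where
\[
R=R(a)=1+a^s+[\rho(s)=3]a^{2s}.
\]
Put $H=\Psi/f$ and $g=R/f$. By Lemma~\ref{face} every $H_j$ is a polynomial.
Since $H_s=a^{-s}(1-g)$, the function $g$ is a cyclotomic polynomial.

If $A$ is finite, then $f(1)$ divides the prime $R(1)$ and $f$ is reciprocal, so
$f=R$. Now $\Psi$ is divisible by $f$ and has the same degree in $a$ and the same
constant term. So $\Psi=f$, and $\tau_r=1$ for the largest $r\in A$. This gives
(iii) or (iv).

Let $A$ be infinite. Then $f$ has a simple pole at $1$, so $g(a)=-a^Ng(1/a)$ with
$N=\deg g$. Put $\delta=N-\deg R$. As $a\to\infty$,
\begin{equation}\label{finf}
1/f=-a^\delta/f(1/a)=-a^\delta\bigl(1+O(a^{-s})\bigr).
\end{equation}
We measure excess with $h=1$. The monomials of $H=\Psi^*+V/f$ have excess at most
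$\max(\delta,0)$, so Lemma~\ref{factor} applies to $H$. Let $t$ be the second
element of $A$, and let $\pm a^K$ be the lowest term of $g-1=(R-f)/f$. Then
$K=t$, except that $K\ge2s$ when $\rho(s)=3$ and $t\ge2s$.

\step{Step 1: $g=1-a^K$.}
Suppose not. By the symmetry of $g$ we have $N>2K$, so $\delta>0$, and $H_s$
contains the terms $a^{N-s}$ and $\pm a^{N-K-s}$. The total cost is at most
$\delta$. Since $H=1+O(Q^s)$, a term of $H$ with positive excess and $Q$-degree
less than $2s$ is a term of one of the $E_v(v)$. If $\rho(s)=3$, then
$a^{N-s}Q^s$ already has excess $\delta$, so $N-K-2s\le0$ and $K<2s$. Thus $K=t$
in every case, and either $t<2s$ or $\rho(s)\ne3$.

Suppose $t<2s$. Then $V_t=-a^{-t}(1+a^s)(1+a^s+a^t)-[\rho(t)=3]a^t$, so
$\deg H_t\ge s+\delta$. The leading monomials of $H_sQ^s$ and $H_tQ^t$ have
positive excesses, whose sum is at least $\delta+N-s-t>\delta$. This contradicts
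(A) if they belong to different factors. If they belong to the same factor, that
factor is reciprocal and has no term of $Q$-degree strictly between $0$ and $s$.
Its $Q$-degree is then at least $s+t$, and we get the same contradiction.

Suppose $t\ge2s$ and $\rho(s)\ne3$. Then $\delta>2t-s\ge t+s$. Put
$v=a^\delta Q^s$. Every other nonconstant monomial $a^iQ^j$ of $H$ has $j=s$ and
$i<\delta$, or $j\ge2s$ and $i\le j+\delta$, and so has $i/j<\delta/s$. Hence
$1+v$ divides $H^+$. Consequently, for every monomial $u$,
\begin{equation}\label{alt}
\sum_{l\in\Z}(-1)^l\,(\text{coefficient of $uv^l$ in $H$})=0.
\end{equation}
Take $u=a^{\delta-t}Q^s$, whose coefficient is $-1$. The monomials $uv^l$ do not
occur for $l<0$, and have excess greater than $\delta$ for $l\ge2$. So
$a^{2\delta-t}$ has coefficient $-1$ in $H_{2s}$. But $2\delta-t>s+\delta$, while
(\ref{V}) and (\ref{finf}) give
$H_{2s}=[\rho(2s)=3]a^{2s+\delta}+O(a^{s+\delta})$. This completes Step 1.

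If $\rho(s)\ne3$ we are done. So let $\rho(s)=3$. Then $B=\{0,s,2s\}+K\N$ and
$\delta=K-2s\ne0$, and we must show that $\delta=s$. Put $z=aQ$.

\step{Step 2: $\delta>0$.}
If $\delta<0$, then $H$ is a product in $Q$ and $z$ which equals $1$ at $Q=0$. By
(\ref{V}), $|H|\le C/(1-|z|)$ for $|Q|\le\epsilon$ and $\frac12\le|z|<1$.
Harnack's inequality for $\log|H|$ in the variable $Q$ improves this to
$|H|\le(C/(1-|z|))^{1/2}$ for $|Q|\le\epsilon/3$. Now fix a small $Q>0$ and let
$z\to1^-$. All the summands in (\ref{V}) are nonnegative, and $\tau_r\ge\frac12$.
The summands in which $r=\nu_1$ and $\nu$ consists of two consecutive elements of
$A$ give $-V\ge C'/(1-z)$ with $C'>0$. This is a contradiction.

\step{Step 3: $\delta=s$.}
We have $H_sQ^s=v$, where $v=a^{s+\delta}Q^s$ has excess $\delta$. By (A),
$H^+=1+v$, so (\ref{alt}) holds for this $v$. Also $\rho(2s)\ne3$, since
otherwise $a^{2s+\delta}Q^{2s}$ would occur in $\log H$. Thus
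$\tau_s=1/(1+Q^s)$ and $\tau_{2s}\equiv1\pmod{Q^{4s}}$. To this order, summing
over the parts $s$ and $2s$ in (\ref{psi}) gives the factor $R(a)$ or $R(c)$,
according as the number of larger parts is even or odd. Hence, modulo
$Q^{\min(K+1,4s)}$,
\begin{align*}
\Psi&\equiv R(a)\bigl(1+Q^K(f-1)\bigr)+R(c)\bigl(a^Kf-[\rho(K)=3]z^K\bigr),\\
H&\equiv1+v+a^\delta Q^{2s}+Q^K\bigl(a^s+a^{2s}+a^K-[\rho(K)=3]a^K/f\bigr).
\end{align*}
If $\delta>s$, take $u=a^\delta Q^{2s}$ in (\ref{alt}). Since $H_{3s}=0$ and
$uv^2$ has excess greater than $\delta$, the sum is $1$, which is a
contradiction.

If $\delta<s$, take $u=a^{2s}Q^K$, whose coefficient is $1$. Only $l=0,1,2$ can
contribute. By (\ref{V}) and (\ref{finf}), the parts of $H$ of excess $0$ and
$\delta$ are $1/(1-z^K)$ and $a^\delta\sum_{\rho(r)=3}z^r$. So $uv=z^{K+s}$ has
coefficient $0$ and $uv^2$ has a nonnegative coefficient. Again (\ref{alt})
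fails.
\end{proof}

It remains to exclude odd bounds when $B=\{0,s\}+k\N$. After rescaling the parts
we may assume that $\gcd(s,k)=1$. The second assertion below is needed for
$m\ge3$.

\begin{prop}\label{mult}
If $B=\{0,s\}+k\N$, with $0<s<k$ coprime, and $\mathcal O\ne\emptyset$, then
$\Psi$ is not a product. For $k=2$ this remains true if each $\tau_rc^r$ in
(\ref{psi}) is replaced by $\sigma_rc^r$, where $\sigma_r\in\{1,\tau_r\}$.
\end{prop}

\begin{proof}
Suppose $\Psi$ is a product, and write $\log\Psi=\sum\ell(i,j)a^iQ^j$. Put
$x=1/a$, $s'=k-s$ and $\kappa=\min(s,s')$, and let $\sigma_r=\tau_r$ if $k\ge3$.
A superscript $0$ refers to the case where all $\tau_r=\sigma_r=1$. By the
formula in (ii),
\begin{equation}\label{psi0}
\Psi^0=\prod_{j\ge0}\frac{(1+a^sQ^{kj})(1+a^{s'}Q^{s+kj})}{1-a^kQ^{kj}}.
\end{equation}

\step{Step 1: comparison with $\Psi^0$.}
Let $p_0=q_0=1$. If $r'$ precedes $r$ in $B$, let
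\[
p_r=p_{r'}+\tau_ra^rq_{r'},\qquad q_r=q_{r'}+\sigma_rc^rp_{r'}.
\]
(This has the form of Szeg\H{o}'s recurrence for orthogonal polynomials on the
circle.) Then $\Psi=\lim p_r$. Put $\Psi^*=\lim q_r$, $S=\Psi/\Psi^*$ and
$\xi_r=p_r/q_r$. With $\xi=\xi_{r'}$, direct expansion gives
\[
\xi_r-\xi_r^0=
\frac{(1-Q^r)(\xi-\xi^0)-(1-\tau_r)(a^r+Q^r\xi^0)+(1-\sigma_r)(Q^r+c^r\xi^0)\xi}
{(1+\sigma_rc^r\xi)(1+c^r\xi^0)}.
\]
By induction, $x^r\xi_r$ lies in $\Z[x][[Q]]$ and is bounded near $x=Q=0$,
uniformly in $r$. Iterating the last identity, we obtain
\begin{equation}\label{S}
S=S^0-\sum_{r\in\mathcal O}(1-\tau_r)a^r(1+Q^r\epsilon_r),
\end{equation}
where the $\epsilon_r\in\Z[x][[Q]]$ have no constant term and are uniformly
bounded near the origin.

From now on let
\[
h=\min h_r,\qquad z=aQ^h,\qquad \phi(z)=\sum_{h_r=h}z^r=z^{r_0}+\cdots.
\]
We expand in powers of $Q$ with coefficients that are Laurent series in $z$, and
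call the exponent of $Q$ the \emph{level}. It is minus the excess. The sum in
(\ref{S}) is $\phi$ plus terms of positive level, and those coming from $r$ have
level at least $r$. By (\ref{psi0}), $S^0$ begins at level
\begin{align*}
\omega&=\sum_{j=0}^{h-1}\bigl(k(h-j)-\max(sh-kj,0)-\max(s'h-s-kj,0)\bigr)\\
&=\sum_{j=0}^{h-1}\min\{k(h-j),\,s'h,\,s(h+1),\,s+kj\}.
\end{align*}
Thus $\omega=\kappa$ if $h=1$, and $\omega>\min(k,\kappa h)$ if $h\ge2$.

Let $D=\prod_{j<h}(1-a^kQ^{kj})$. By (\ref{S}), Lemma~\ref{factor} applies to
$G=D\Psi$. So (B) applies to $S$ on any curve where $D\ne0$. Apply (C) to $G$ and
to $D$, and note that $\log\Psi^*$ involves only monomials $a^{-i}Q^j$ with
$i,j>0$. We find that $G^+/D$ has leading term $-z^{r_0}$, that
$\phi/z^{r_0}=\exp\sum\ell(i,hi)z^i$, and that
\begin{equation}\label{refl}
\ell(i,j)\text{ is the coefficient in $\log(-S/\phi)$ of }
\begin{cases}z^iQ^{j-hi}&\text{if }j>hi,\\ z^{-i}Q^{hi-j}&\text{if }j<hi.\end{cases}
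\end{equation}

\step{Step 2: the part $s$, for $k\ge3$.}
Let $\theta=[s=1\text{ and $k$ is even}]$. We claim that
\begin{equation}\label{hs}
sh_s\ge kh-\theta.
\end{equation}
If $\theta=0$, then $f$ vanishes at $a=e^{\pi i/s}$. So do $S$ and $S^0$, by
Proposition~\ref{parts}. By (\ref{S}), the minimum of $rh_r$ is attained at least
twice. It is therefore attained at some $r\ge k$, and (\ref{hs}) follows.

If $\theta=1$, use the curve $Q=-x^{k-1}$, on which $S^0$ vanishes. The lowest
terms of $S^0$ have order $k-1$ in $x$. The term for $r$ in (\ref{S}) has order
$r((k-1)h_r-1)$, which is larger, because $h_1\ge2$ by Proposition~\ref{parts}.
By (B), $S$ vanishes on the curve. So the least of these orders is attained
twice, whence $(k-1)h_1-1\ge k((k-1)h-1)$. This is (\ref{hs}).

In particular $r_0\ge k$. The term for $s$ in (\ref{S}) begins at level
$L=s(h_s-h)\ge\max(s,s'h-\theta)$, and
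\begin{equation}\label{gap}
-S/\phi=1-S^0/\phi+O\bigl(Q^{\min(k,L)}\bigr).
\end{equation}
By (\ref{psi}), $\ell(i,j)=\ell^0(i,j)$ unless some $r\in\mathcal O$ satisfies
both $j\ge rh_r$ and $i+j\ge r(h_r+1)$. In particular they agree for
$j<kh-\theta$. By (\ref{psi0}), $\ell^0(s,kj)=\ell^0(s',s+kj)=1$ for all
$j\ge0$.

\step{Step 3: the case $k\ge3$, $h\ge2$.}
By (\ref{refl}) and (\ref{gap}), it is enough to find $(i,j)$ with $\ell(i,j)=1$
and $0<|j-hi|<\min(k,L,\omega)$. If $k\mid h$, take $(s',s'(h-1))$.

Otherwise take $(s,kj)$, where $kj$ is a multiple of $k$ nearest to $sh$. Then
$0\le j\le h$ and $0<|kj-sh|\le\min(k/2,\kappa h)$, while $L>k/2$. If $j<h$, then
$\ell(s,kj)=1$ at once. If $j=h$, then $h\le s'h\le k/2<s$, so $s\nmid kh$ and
$sh_s>kh$. Since also $s+kh<k(h+1)$, we again have $\ell(s,kh)=1$.

\step{Step 4: the case $k\ge3$, $h=1$.}
Suppose $\kappa>1$. The monomials in the factors of $S^0$ have levels of absolute
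value $0$, $s$, $s'$, $2s$, $k-2\kappa$, or at least $k$. So every level below
$k-\kappa$ in (\ref{gap}) is a multiple of $\kappa$. But $\ell(s',s)=1$ requires
a term at level $k-2\kappa$, which is not such a multiple.

For $\kappa=1$ we show that $\phi$ has a negative coefficient, which is absurd.

Suppose $s=1$. Then $L\ge2$. On the curve $Q=-z^{r_0}$ the lowest terms of $S$
are $-Q-z^{r_0}$, so $S=0$ by (B). Here $x=-z^{r_0-1}$ and $c=z^{2r_0-1}$.
Equations (\ref{psi0}) and (\ref{S}) give, modulo $z^{2r_0}$,
\[
\frac{\phi}{z^{r_0}}\equiv
\frac{(1-z^{r_0-1})(1+(-1)^kz^{(k-2)r_0-k+1})(1-z^{2r_0-1})}{1-z^k}
-[L=2]z^{r_0+1}.
\]
If $k=3$, the coefficient of $z^{r_0-2}$ or that of $z^{r_0-1}$ is negative. If
$k\ge4$, the numerator is congruent to $1-z^{r_0-1}-z^{2r_0-1}+[k=4]z^{2r_0-3}$.
So the coefficient of $z^{r_0-1}$ is negative unless $r_0\equiv1\pmod k$, and in
that case the coefficient of $z^{2r_0-1}$ is negative.

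Suppose $s'=1$. Then $h_s\ge3$, since for $h_s=2$ the minimum of $rh_r$ would be
attained only once. So $L\ge k$. On the curve $x=-z^{r_0}$, $Q=-z^{r_0+1}$, the
lowest terms of $S$ are $-x-z^{r_0}$, and again $S=0$. Modulo $z^{sr_0+1}$ this
gives
\[
\frac{\phi}{z^{r_0}}\equiv
\frac{1-z^{r_0+k}-(-1)^sz^{(s-1)r_0+s}+(-1)^sz^{sr_0}}{1-z^k}.
\]
If $k\nmid r_0$, the coefficient of $z^{r_0+k}$ is negative. If $k\mid r_0$, the
coefficient of $z^{(s-1)r_0+s}$ is negative for even $s$, and that of $z^{sr_0}$
is negative for odd $s$.

\step{Step 5: the case $k=2$, first part.}
Now $B=\N$ and $\Psi^0=\prod_{j\ge0}(1-aQ^j)^{-1}$. Put
$\eta=[h_1=h+1]-[h_1=h]$. By (\ref{S}) and (\ref{refl}), the coefficient of level
$1$ in $-S/\phi$ is
\begin{equation}\label{Lam}
\begin{split}
\Lambda&=\frac1\phi\Bigl(\eta z+\frac{[h=1]}{z(1-z)}\Bigr)\\
&=\sum_{i\ge1}\ell(i,hi-1)z^{-i}+\sum_{i\ge1}\ell(i,hi+1)z^i.
\end{split}
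\end{equation}
There is no constant term because $\Psi|_{a=0}=1$. With $\sigma_0=1$ we have
\begin{equation}\label{l1}
\sum_j\ell(1,j)Q^j=\sum_{r\ge0}\sigma_r\tau_{r+1}Q^r.
\end{equation}
So $\ell(1,h-1)=1$. If $\eta=1$, then also $\ell(1,h)=1$ and $\ell(1,h+1)=0$.

If $h\ge2$ and $\eta\le0$, then $\Lambda$ has no term in $z^{-1}$, which is a
contradiction.

If $h=1$ and $\eta=0$, then $r_0\ge2$. By (B), $S$ vanishes on the curve
$x=-z^{r_0}$, $Q=-z^{r_0+1}$. Modulo $z^{r_0+4}$ this gives
\[
\frac{\phi}{z^{r_0}}\equiv
\frac{1-z^{2r_0+1}}{(1-z)(1+z^{r_0})(1+z^{r_0+2})}-[h_1=3]z^{r_0+3}.
\]
The coefficient of $z^{r_0+2}$ is negative if $r_0\ge3$, and that of $z^5$ is
negative if $r_0=2$.

\step{Step 6: the case $k=2$, second part.}
There remain $\eta=1$ with any $h$, and $\eta=-1$ with $h=1$. The series $G^-$ is
a product in $Q$ and $z$, and
\[
G^-=U\frac{\phi}{z^{r_0}}-U\frac{S+\phi}{z^{r_0}},\qquad
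U=\Psi^*\,\frac{D(1/a,1/Q)}{G^+(1/a,1/Q)}.
\]
By (\ref{S}), Lemma~\ref{face} applies. So $\Lambda$ is a Laurent polynomial and
$\phi/z^{r_0}$ is a quotient of cyclotomic polynomials. By (\ref{Lam}), $\phi$ is
not a polynomial; for $h\ge2$ we use here that $\phi=z^{r_0}(1+z+\cdots)$. Hence
$\phi$ has a simple pole at $1$, and $\phi\sim-z^{-e}$ at infinity for some
integer $e$. The top term of $\Lambda$ is $-\eta z^{e+1}$. We claim that
\begin{equation}\label{window}
\Lambda\text{ has no term in $z^i$ for }2\le i\le e.
\end{equation}

To see this, choose $N$ so that $(1-z^N)\phi$ is a polynomial, and let
$D'=(1-z^N)\prod_{j\le h}(1-aQ^j)$. For this paragraph, measure excess with $h+1$
in place of $h$, and let $M$ be the greatest excess in $D'$. The series
$S-S^0+\phi$ has no monomial of positive excess. So the greatest excess in
$D'\Psi$ is at most $M+\max(0,-e)$, and (A) applies to $D'\Psi$. The factors
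$E_v$ with $v=a^iQ^j$ and $j\le hi$ multiply to $D'(G^+/D)\phi/z^{r_0}$, so
together they cost $M-e$. This leaves at most $\max(e,0)$. Each $i\ge2$ with
$\ell(i,hi+1)\ne0$ gives a further factor, of cost at least $i-1$. When $e\ge2$
the index $i=e+1$ uses all that is left, and (\ref{window}) follows.

Suppose $\eta=1$. The coefficients of $z^{-1},z^0,z^1$ in $\Lambda$ are $1,0,0$,
and its top coefficient is $-1$, so $e\ge1$. If $h\ge2$, then
$\Lambda=z^{1-r_0}(1-z+\cdots)$ is reciprocal up to sign, so it ends with
$z^e-z^{e+1}$. This is impossible for $e=1$, and contradicts (\ref{window}) for
$e\ge2$.

So $h=1$. For either value of $\eta$ we then have
\[
z^{r_0+1}\Lambda=(1+\eta z^2-\eta z^3)\Gamma,\qquad
\Gamma=\frac{z^{r_0}}{(1-z)\phi}.
\]
No root of the cubic is a root of unity, so $\Gamma$ is a polynomial.

Let $\eta=1$. The series $(1-a)\Psi$ has excess at most $1$. By (A), at most one
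$\ell(i,i-1)$ with $i\ge2$ is nonzero. With (\ref{window}), this gives
$z^{r_0+1}\Lambda=1+z^{r_0}-z^{r_0+e+2}$. This is negative at the real root $z>1$
of $z^3=z^2+1$, because $z^{e+2}>2$ there. But it should vanish at that root.

Finally let $\eta=-1$. Write $\phi=z+c_2z^2+c_3z^3+\cdots$, so that
\[
\Lambda=z^{-2}\,\frac{1+z+z^3+z^4+\cdots}{1+c_2z+c_3z^2+\cdots}.
\]
The coefficients of $z^{-1},z^0,z^1$ give $c_2=c_3=0$ and $\ell(1,2)=1-c_4$.
Hence $\tau_r\equiv\sigma_r\equiv1\pmod{Q^4}$ for $r\ge2$. If $\sigma_1=1$, then
(\ref{l1}) gives $\ell(1,2)=2$, which is too large. So
$\sigma_1=\tau_1=1/(1+Q)$. The coefficient of $a^2$ in $\log\Psi$ is
\[
\sum_{r\ge0}\Bigl(\sigma_r\tau_{r+2}Q^r-\tfrac12\sigma_r^2\tau_{r+1}^2Q^{2r}
-\sigma_r\tau_{r+1}\sigma_{r+1}\tau_{r+2}Q^{2r+1}\Bigr),
\]
from which $\ell(2,3)=2+3-4=1$. By (\ref{window}), $e\le1$, so $\Lambda$ has
degree at most $2$. But $\Gamma=1+z+z^2+\cdots$ has degree at least $2$, so
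$\Lambda$ has degree at least $3$. This is the last contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
We prove Theorem~\ref{main} for $m=2$ and every $n$. Theorem~\ref{four} is the
case $n=2$, since for $m=2$ type (i) is contained in type (ii).

Propositions~\ref{parts} and \ref{mult} settle $n=1$. In general, choose positive
integers $N_1,\dots,N_n$, with indices read modulo $n$, and substitute
$x_{ij}=x_i^{N_j}$. This turns $\Phi_\rho$ into the series with $n=1$ in which
each part $r$ is renamed $N(r)=N_1+\dots+N_r$.

Suppose $\Phi_\rho$ is a product. Taking all $N_j=1$ shows that $\rho$ is of one
of the listed types, except possibly for the divisibility by $n$. In type (iii)
there is nothing more to prove. In the other types, with $k=s$ in type (iv), we
must have $N(2k)=2N(k)$ for every choice of the $N_j$. So each residue modulo $n$
occurs equally often in $1,\dots,k$ and in $k+1,\dots,2k$. This forces
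$n\mid k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{class}]
Every infinite set $A$ in Theorem~\ref{four} contains a number and its double,
which forces $k\mid i$. Conversely, the multiples of $k$ are the numbers
congruent to $0$ or $k$ modulo $2k$.
\end{proof}

For $0<i<k$, the amended statement in \cite{CYZ} also requires an even number of
parts and at most one part $i$. (Only $i=0$ is used there.) This class has no
product formula either. With $b=a$ and $d=c$, its generating function multiplied
by $1-a^k$ is $1-a^k+a^{i+k}c^i+\cdots$, and Lemma~\ref{hurwitz} at $a=1$ shows
that this is not a product.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m\ge3$ and let $\Phi=\Phi_\rho$ be a product. By the substitution used for
Theorem~\ref{four}, it suffices to treat $n=1$. Put $X_i=w(1^i)$ and $Q=X_m$.
Then $w(\lambda)=\prod X_i^{\lambda_i-\lambda_{i+1}}$ and $X_{i+m}=QX_i$, so
$\Phi$ is a product in $X_1,\dots,X_m$.

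\step{Step 1: the parts.}
Put $a=X_1$ and $b=X_2$, and set the other variables equal to $0$. This leaves
\[
F=f+\sum_{r\in A}(b/a)^r(f-f_r),\qquad
f_r=[\rho(r)=2]a^r+\sum_{t\in B,\ t<r}a^t.
\]
By Lemma~\ref{face}, the coefficient $H_r$ of $b^r$ in $H=F/f$ is a polynomial,
and $g=f_s/f$ is cyclotomic. If $A$ is finite, then $f(1)$ divides $f_s(1)\le2$,
and we are in case (iii).

Let $A$ be infinite, and put $\delta=\deg g-\deg f_s>0$. Each $H_r$ has degree at
most $\delta$, and its coefficient of $a^\delta$ is $[\rho(r)=2]$. Apply
Lemma~\ref{factor} to $H$, with $b$ in place of $Q$. The degree of $H^+$ in $a$
is at most $\delta$, so $H^+$ is independent of $h$ for large $h$. Then
$H=H^+F(0,b)$. If $\rho$ takes the value $2$, first at $r_0$, then $H^+$ has
leading monomial $a^\delta b^{r_0}$ and
\[
f(b)-F(0,b)=\sum_{\rho(r)=2}b^r=b^{r_0}F(0,b).
\]
So $B$ and $\{r:\rho(r)=2\}$ are always eventually periodic, with period $N$ say.

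If $\rho(s)=2$, then $H^+=1+b^sH_s$. As $H^+$ is reciprocal, $H_s=a^\delta$.
Hence $g=1-a^k$ with $k=s+\delta$, and $F(0,b)=1/(1-b^k)$. Thus $A$ is as in
(ii), and $\rho(r)=2$ exactly for $r\equiv s\pmod k$.

If $\rho(s)\ge3$, we claim that $H^+=1$. Otherwise $F$ vanishes on a curve
$a^ib^j=\zeta$, with $i,j>0$ coprime and $|\zeta|=1$. Restore the variable $X_3$.
By periodicity, $(1-a^N)(1-b^N)\Phi$ is holomorphic near every point with
$|a|=|b|=1$ and $X_3=0$. By Lemma~\ref{hurwitz}, the coefficient $C$ of $X_3^s$
in $\Phi$, which is a rational function, vanishes on the curve.

To compute $C$, let $\gamma_l$ be the sum of the first $\rho(s)-1-l$ terms (or
all, if there are fewer) of the list $1,a^s,b^s$ when $m=3$, and of the list $1$
when $m\ge4$. It accounts for the rows below the third when $\lambda_3=s$ and
exactly $l$ of $\lambda_1,\lambda_2$ equal $s$. Therefore
\[
C=\gamma_0\frac{F-f}{b^s}-(\gamma_0-\gamma_1)\frac{f-1-a^s}{a^s}
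-(\gamma_0-\gamma_2).
\]
Let $a\to0$ and $b\to\infty$ along the curve. If $\gamma_0=\gamma_2$, then
$C=-\gamma_0f/b^s\ne0$. Otherwise $\gamma_1=O(\gamma_0)$ and
$\gamma_2=o(\gamma_0)$, so $C\sim-\gamma_0\ne0$. This proves the claim. Now $H$
does not involve $a$, so $\rho$ never equals $2$ and $g=1-a^s$. Thus $A$ is as in
(i), with $k=s$.

\step{Step 2: the bounds.}
In both cases $\rho\ge3$ on the multiples of $k$. Call such a multiple $r$
\emph{bad} if $m\nmid\rho(r)$, and suppose bad parts exist. Let $\Phi^0$ be the
series obtained by putting $\rho=\infty$ at the bad parts. It is given by the
formula in (i) or (ii). Let $i\ge3$ be the least value of $\rho$ at a bad part.

Suppose $i<m$. Setting $X_j=0$ for $j>i$ gives $\Phi=\Phi^0-P(X_i)$, where
$P(X)=\sum_{\rho(r)=i}X^r\ne0$. In case (ii), $\Phi^0$ has the factor
$1+X_1^{k-s}X_2^s$, and Lemma~\ref{hurwitz} gives the contradiction $P=0$. In
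case (i), $\Phi^0=\prod_{j\le i}(1-X_j^k)^{-1}$. Put $X_2^k=-\frac12$, and
$X_j=0$ for $2<j<i$. Since $1/(1-X_1^k)$ takes every value with real part greater
than $\frac12$, the function $\frac32(1-X^k)P(X)$ has real part at most $\frac12$
in the unit disc. By Carath\'eodory's inequality its coefficients have modulus at
most $1$. But its first nonzero coefficient is $\frac32$.

So $i>m$. For bad $r$ write $\rho(r)=mh_r+e_r$ with $0<e_r<m$, and define
$\tau_r$ by (\ref{tau}). Let $\Psi$ be $\Phi$ divided by its value at
$X_1=\dots=X_{m-1}=0$, and define $\Psi^0$ likewise. Deleting groups of $m$ equal
parts shows that $\Psi$ is the sum over the permitted partitions with all
multiplicities less than $m$, with a factor $\tau_r$ for each bad part $r$ of
multiplicity at least $e_r$.

In case (i), set $X_1=\dots=X_{m-2}=0$. The multiplicities then alternate between
$m-1$ and $1$. After dividing the parts by $k$, we have the series in the second
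assertion of Proposition~\ref{mult}, which is not a product.

In case (ii), put $a=X_{m-2}$ and $b=X_{m-1}$, and set the earlier variables
equal to $0$. The series $\Psi^0$ vanishes on the curve $a^{k-s}b^s=-1$, and it
agrees with $\Psi$ at $Q=0$. As in Step 1, Lemma~\ref{hurwitz} shows that the
coefficient of each power of $Q$ in $\Psi^0-\Psi$ vanishes on this curve. Let $r$
be the largest of the bad parts that minimize $rh_r$. The coefficient of
$Q^{rh_r}$ comes from partitions with fewer than $m$ parts that contain one of
these bad parts. It is a polynomial of degree $r$ in $b$, whose coefficients are
rational in $a$ and regular at $0$. Its leading coefficient equals $1$ at $a=0$,
from the partition $(r^{m-1})$. So it does not vanish as $a\to0$ and $b\to\infty$
along the curve.

Hence there are no bad parts, and (i) or (ii) holds.
\end{proof}

\end{document}
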